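\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defithm}[thm]{Definition -- Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\G{\mathbb G}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\M{\mathcal M}
\def\B{\mathcal B}
\def\F{\mathcal F}
\def\D{\mathfrak D}
\def\phi{\varphi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

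\begin{document}

\title{Quivers, stable toric varieties and\\ moduli spaces of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every quiver and every dimension vector we show that the inverse limit of the moduli spaces of representations over a polyhedral cone of weights is a fine moduli space of stable toric varieties, over any base scheme. For the quiver describing $n$ points in $\P^{r-1}$ we obtain in this way Alexeev's moduli spaces of weighted stable hyperplane arrangements. For this quiver the limit over all weights is irreducible if and only if $(r-2)(n-r-2)<4$. In these cases it is reduced and Cohen-Macaulay, and over $\C$ it is Kapranov's Chow quotient.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper is about the inverse limit of the moduli spaces $\M^\theta(Q,d)$ of $\theta$-semistable representations of a quiver $Q$ with dimension vector $d$, taken over all weights $\theta$ or over a convex set of weights. The guiding example is the quiver $Q_n$ with $n$ sources and one sink, with the following dimension vector:
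\[
\begin{array}{ccccc}
1&&\cdots&&1\\
&\searrow&\downarrow&\swarrow&\\
&&r&&
\end{array}
\]
We write $\M^\theta(Q_n,r)$ for its moduli spaces. For $r=2$ Blume and Hille \cite{BH15} proved, over any base, that the limit over all weights is $\overline M_{0,n}$ and that the limit over the normalised weights $\theta\leq a$ is the Hassett space $\overline M_{0,a}$. The Losev-Manin spaces are a special case. They asked what the limit is for other quivers.

We give an answer for all quivers. Let $\SI(Q,d)=\bigoplus_\theta\SI(Q,d)_\theta$ be the ring of semi-invariants, and put
\[
\nu(d)=\max_{I\subseteq Q_0}\;\min\Big\{\sum_{q\in I}\lfloor d_q^2/4\rfloor,\;\sum_{q\notin I}\lfloor d_q^2/4\rfloor\Big\}\;\leq\;\frac18\sum_qd_q^2 .
\]
The following is theorem \ref{thm:quiver}. It allows oriented cycles and divisible dimension vectors, and stable representations need not exist.

\medskip\noindent
{\bf Theorem.} {\it Let $P$ be a polyhedral cone of weights and $N\geq\nu(d)$ a positive integer. Then $\varprojlim_{\theta\in P}\M^\theta(Q,d)$ is the fine moduli space of stable toric varieties with weight cone $P$ over
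\[
\Spec\bigoplus_{\theta\in P\cap N\Z^{Q_0}}\SI(Q,d)_\theta ,
\]
and it is also the toric Hilbert scheme of this affine scheme.}

\medskip

If at most one $d_q$ exceeds $1$, one can take $N=1$. In general one cannot: for $d=(3,3)$ the bound $\nu(d)=2$ is sharp (example \ref{ex:level}). We do not determine the smallest admissible $N$ for every $d$.

For $Q_n$ the result extends the theorem of Blume and Hille to every rank. Let $\overline M_a(r,n)$ be Alexeev's moduli space of $a$-weighted stable hyperplane arrangements \cite{Al08}. Theorem \ref{thm:sha} states:

\medskip\noindent
{\bf Theorem.}
\[
\overline M_a(r,n)\;\cong\;\varprojlim_{\theta\leq a}\M^\theta(Q_n,r).
\]

For $r=2$ the limit is just the closure of the space of configurations in general position. In theorem \ref{thm:irred} we find the exact range in which this remains true for the limit over all weights.

\medskip\noindent
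{\bf Theorem.} {\it Let $2\leq r\leq n-2$. Over an algebraically closed field of any characteristic, $\varprojlim_\theta\M^\theta(Q_n,r)$ is irreducible if and only if
\[(r-2)(n-r-2)<4,\]
and then it is reduced and Cohen-Macaulay. Over $\C$ these are exactly the cases in which it is the Chow quotient $(\P^{r-1})^n/\!\!/\PGL(r)$.}

\medskip

The proofs consist of the following steps. None of them uses a computer.

\noindent
\ -- We view the $\M^\theta(Q,d)$ as torus quotients. A point of the limit gives one orbit for each chamber. A relation that holds on one orbit can be multiplied onto a wall and then holds on the next orbit. This makes the union of the orbit closures flat (theorem \ref{thm:torus}).

\noindent
\ -- That argument needs enough semi-invariants. They are provided by a dimension count (proposition \ref{prop:level}).

\noindent
\ -- For $r=3$ the modular description gives local equations of the limit. They show that each component has dimension at least $2n-8$ (proposition \ref{prop:local}).

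\noindent
\ -- For $r=3$ and $n\leq8$ we distribute the walls of a matroid subdivision among its cells, and deduce that the boundary has dimension at most $2n-9$ (proposition \ref{prop:boundary}).

\medskip

Most earlier work on limits of torus quotients concerns the main component and its relation to the Chow quotient, see \cite{KSZ91}, \cite{Ka93}, \cite{Hu05}, \cite{BHK15}. For linear torus actions Haiman and Sturmfels \cite[Section 5]{HS04} constructed a morphism from the toric Hilbert scheme to the whole limit, and showed that under additional hypotheses it is an isomorphism of the reduced schemes. Chuvashova and Pechenkin \cite{CP12} extended the morphism to affine varieties with torus action and showed that it is birational on main components. The moduli spaces of stable toric varieties are due to Alexeev \cite{Al02} and Alexeev and Brion \cite{AB06}; the latter paper also considers a finite morphism from them to a limit of toric quotients.

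The closest work on $Q_n$ in higher rank is by Hasani, Hedayatzadeh and Hille \cite{HHH26}. Over $\C$ they embed the Chow quotient into the limit, attach matroid subdivisions to the points of the limit for $r\leq3$, and show that the two spaces agree for $(r,n)=(3,5)$ and differ for $(3,9)$. Hacking, Keel and Tevelev \cite{HKT06} had constructed $\overline M_a(r,n)$ for $a=(1,\ldots,1)$ and shown that it is reducible for $(3,9)$. It is remarked in \cite{FNWZ26} that the limit parametrises these unweighted arrangements. The regular subdivisions arising from the tropical Grassmannian for $(3,8)$ were studied with computer assistance in \cite{CL23}. Our last theorem has to deal with all points of the limit, whose subdivisions are not known beforehand to be regular.

\bigskip

{\it Outline of the paper.} Section \ref{sec:torus} treats limits of torus quotients and section \ref{sec:quiver} arbitrary quivers. In section \ref{sec:sha} we specialise to $Q_n$, and in section \ref{sec:irred} we decide when its limit is irreducible.

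\bigskip

{\it Notations and conventions.} Quivers are finite and all $d_q$ are positive. As in \cite{BH15}, a representation $V$ is $\theta$-semistable if $\theta(\dim V)=0$ and $\theta(\dim V')\leq0$ for all subrepresentations $V'$. In sections \ref{sec:torus}--\ref{sec:sha} we work over $\Z$. Semi-invariants commute with base change, because the coordinate ring of the representation space has a good filtration over every field (see \cite{Do94}). The isomorphisms therefore hold over any base scheme. Cones are rational, convex and polyhedral, and may contain lines. For $J\subseteq\{1,\ldots,n\}$ we write $J^\complement$ for the complement and $\theta(J)=\sum_{j\in J}\theta_j$.

\section{Inverse limits of torus quotients}
\label{sec:torus}

\subsection{Chambers and the functor of the limit}
\label{subsec:chambers}

Let $\Lambda$ be a lattice and $A=\bigoplus_{\theta\in\Lambda}A_\theta$ a finitely generated graded ring. The torus $T_\Lambda$ with character lattice $\Lambda$ acts on $X=\Spec A$. For $\theta\in\Lambda$ let $X^\theta$ be the union of the sets $D(f)$ with $f\in A_{m\theta}$, $m>0$, and let
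\[\textstyle
\pi_\theta\colon X^\theta\to\M^\theta=\Proj\bigoplus_{m\geq0}A_{m\theta}
\]
be the quotient. Both depend only on the ray through $\theta$, so they are defined for $\theta\in\Lambda_\Q$. An inclusion $X^\theta\subseteq X^\tau$ induces a morphism $\phi_{\theta,\tau}\colon\M^\theta\to\M^\tau$. We fix a full-dimensional cone $P\subseteq\Lambda_\Q$ and form $\varprojlim_{\theta\in P}\M^\theta$ with respect to these morphisms. The ring $A_P=\bigoplus_{\theta\in P\cap\Lambda}A_\theta$ is finitely generated by Gordan's lemma.

Choose homogeneous generators of $A$. A point lies in $X^\theta$ if and only if $\theta$ is in the cone spanned by the degrees of the generators not vanishing there. Choose finitely many rational hyperplanes such that $P$ and all these cones are intersections of half-spaces bounded by them. The hyperplanes cut $P$ into closed full-dimensional cones, which we call {\it chambers}. In the interior of a chamber $C$ the map $\pi_\theta$ is independent of $\theta$, and we write it as $\pi_C\colon X^C\to\M^C$. We have $X^C\subseteq X^\tau$ for all $\tau\in C$.

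Let $\Lim(A,P)(Y)$ be the set of collections $(\phi_C\colon Y\to\M^C)_C$ such that $\phi_C$ and $\phi_{C'}$ have the same image in $\M^\tau$ whenever $\tau$ is in the relative interior of a common facet of $C$ and $C'$. Every $\theta\in P$ lies in a chamber, so restriction is a monomorphism
\begin{equation}\label{eq:restr}
\varprojlim_{\theta\in P}\M^\theta\;\to\;\Lim(A,P).
\end{equation}

\begin{defi}
The pair $(A,P)$ is {\it base point free} if $X^\theta=\bigcup_{f\in A_\theta}D(f)$ for all $\theta\in P\cap\Lambda$.
\end{defi}

\begin{lemma}\label{le:torsor}
Let $(A,P)$ be base point free.\\
{\rm(a)} Each $\pi_C$ is a Zariski locally trivial $T_\Lambda$-torsor.\\
{\rm(b)} For $\theta\in P\cap\Lambda$ and $x\in X^\theta(Y)$ the evaluation $A_\theta\otimes\O_Y\to\O_Y$ at $x$ is surjective, and its kernel depends only on $\pi_\theta\circ x$.
\end{lemma}
\begin{proof}
(a) Take a basis $\theta_1,\ldots,\theta_s$ of $\Lambda$ in the interior of $C$. The sets $D(f)$ with $f=f_1\cdots f_s$ and $f_i\in A_{\theta_i}$ cover $X^C$, and $A[f^{-1}]=A[f^{-1}]_0[f_1^{\pm1},\ldots,f_s^{\pm1}]$.\\
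(b) Locally $\pi_\theta\circ x$ maps to $D_+(g)$ for some $g\in A_\theta$. Then $g(x)$ is a unit, and $f(x)/g(x)$ is the pullback of the function $f/g$ on $D_+(g)$.
\end{proof}

\subsection{The limit as a moduli space of stable toric varieties}

\begin{defi}\label{def:ST}
Consider graded $\O_Y$-algebras $\B=\bigoplus_{\theta\in P\cap\Lambda}\B_\theta$ in which every $\B_\theta$ is an invertible sheaf, together with a finite graded homomorphism $A_P\otimes\O_Y\to\B$.\\
(a) If the geometric fibres of $\B$ are reduced, we call $\B$ a {\it family of stable toric varieties with weight cone $P$ over $\Spec A_P$}. The isomorphism classes of these families form a functor $\ST(A,P)$.\\
(b) The isomorphism classes of those $\B$ for which the homomorphism is surjective form the {\it toric Hilbert functor} $\Hilb(A,P)$.
\end{defi}

\begin{rem}\label{rem:points}
We recall the structure of a geometric fibre $B$ in (a), see \cite{Al02}, \cite{AB06}, \cite[Section 3]{Al08}. The components of $\Spec B$ are normal toric varieties. Their weight cones are the maximal cones of a fan with support $P$, and the orbits correspond to the cones of this fan. One has $B_\theta B_{\theta'}\neq0$ exactly if $\theta,\theta'$ lie in a common cone.
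\end{rem}

\begin{lemma}\label{le:STHilb}
If $(A,P)$ is base point free, then $\ST(A,P)=\Hilb(A,P)$. For a family $\B$ and $\theta,\theta'$ in a common chamber, the multiplication $\B_\theta\otimes\B_{\theta'}\to\B_{\theta+\theta'}$ is an isomorphism.
\end{lemma}
\begin{proof}
All claims can be checked on a geometric fibre $B$ of an algebra as in definition \ref{def:ST}. Let $0\neq\theta\in P\cap\Lambda$. The algebra $\bigoplus_mB_{m\theta}$ is finitely generated and infinite-dimensional, so it has a homogeneous element of positive degree that is not nilpotent. A homogeneous integral equation for this element shows that some $g\in A_{m\theta}$, $m>0$, is not nilpotent in $B$. By base point freeness a power of $g$ lies in the ideal of $\bigoplus_mA_{m\theta}$ generated by $A_\theta$. Hence some $f\in A_\theta$ is not nilpotent in $B$. This element spans $B_\theta$. So the homomorphism is surjective, and $B$ is reduced because its nilradical is homogeneous.

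If $\theta$ is interior to a chamber $C$, then $A_P[f^{-1}]=A[f^{-1}]$. A point of $\Spec B[f^{-1}]$ is therefore a point of $X^C$. No $B_{\theta'}$ with $\theta'\in C\cap\Lambda$ vanishes at this point, which gives the last claim.
\end{proof}

\begin{thm}\label{thm:torus}
If $(A,P)$ is base point free, there are natural isomorphisms
\[
\ST(A,P)=\Hilb(A,P)\;\cong\;\varprojlim_{\theta\in P}\M^\theta\;\cong\;\Lim(A,P).
\]
\end{thm}
\begin{proof}
Let $\B\in\Hilb(A,P)(Y)$. By lemma \ref{le:STHilb} we have $\Proj\bigoplus_m\B_{m\theta}=Y$, which gives morphisms $\phi_\theta\colon Y\to\M^\theta$ for $\theta\in P$. Say that $x\in X(Y)$ {\it lies on $\B$} if evaluation at $x$ on $A_P\otimes\O_Y$ factors through $\B$. By construction,
\begin{equation}\label{eq:lieson}
\pi_\theta\circ x=\phi_\theta\qquad\text{if $x\in X^\theta(Y)$ lies on $\B$.}
\end{equation}
For each chamber $C$ there is, locally on $Y$, a point $x_C\in X^C(Y)$ lying on $\B$. Indeed, choose $f_i\in A_{\theta_i}$ as in the proof of lemma \ref{le:torsor} such that $f_i$ generates $\B_{\theta_i}$. By lemma \ref{le:STHilb} the quotient $\B[f^{-1}]$ of $A[f^{-1}]\otimes\O_Y$ is $\O_Y[f_1^{\pm1},\ldots,f_s^{\pm1}]$, and we set all $f_i=1$. If $X^\theta\subseteq X^\tau$ and $\theta\in C$, then (\ref{eq:lieson}) gives $\phi_{\theta,\tau}\circ\phi_\theta=\pi_\tau\circ x_C=\phi_\tau$. So we have a morphism $\Hilb(A,P)\to\varprojlim_{\theta\in P}\M^\theta$.

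Conversely, let $(\phi_C)_C\in\Lim(A,P)(Y)$. Locally on $Y$ lift $\phi_C$ to $x_C\in X^C(Y)$. Let $\mathcal I\subseteq A_P\otimes\O_Y$ be the ideal spanned by the homogeneous sections that vanish at all $x_C$. The lifts are unique up to $T_\Lambda(Y)$, so $\mathcal I$ is defined globally. We claim that
\begin{equation}\label{eq:claim}
\mathcal I_\theta=\{f\in A_\theta\otimes\O_Y\mid f(x_C)=0\}\qquad\text{for }\theta\in C\cap\Lambda .
\end{equation}

Let $f$ be a section of the right hand side and $C'$ any chamber. A general segment from the interior of $C$ to the interior of $C'$ stays in $P$ and passes through chambers $C=C_0,C_1,\ldots,C_m=C'$, where consecutive ones share a facet. Suppose that $f(x_{C_{j-1}})=0$. The segment meets the hyperplane between $C_{j-1}$ and $C_j$ only once, so $\theta$ lies in the closed half-space containing $C_{j-1}$. Take a lattice point $\tau$ in the relative interior of the common facet. After replacing $\tau$ by a large multiple we have $\tau-\theta\in C_j$. Locally there is thus a $g\in A_{\tau-\theta}$ such that $g(x_{C_j})$ is a unit. The section $fg$ has degree $\tau$ and vanishes at $x_{C_{j-1}}$. Since $x_{C_{j-1}}$ and $x_{C_j}$ have the same image in $\M^\tau$, it vanishes at $x_{C_j}$ by lemma \ref{le:torsor}.(b). Hence $f(x_{C_j})=0$, and (\ref{eq:claim}) follows by induction.

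By (\ref{eq:claim}) and lemma \ref{le:torsor}.(b), all graded pieces of $\B=(A_P\otimes\O_Y)/\mathcal I$ are invertible, and their formation commutes with base change. This defines a morphism $\Lim(A,P)\to\Hilb(A,P)$.

The points $x_C$ lie on this $\B$, so by (\ref{eq:lieson}) we recover the $\phi_C$ from it. If we start with $\B\in\Hilb(A,P)(Y)$, we can choose the lifts on $\B$. The resulting algebra is then a quotient of $\B$ with invertible graded pieces, hence equal to $\B$. Thus $\Hilb(A,P)\to\Lim(A,P)$ is an isomorphism. It factors through the monomorphism (\ref{eq:restr}), which is therefore an isomorphism as well.
\end{proof}

\section{Limits of moduli spaces of quiver representations}
\label{sec:quiver}

\subsection{Semi-invariants of semistable representations}

Let $R(Q,d)$ be the representation space and $R^\theta(Q,d)$ its $\theta$-semistable locus. For an integral weight $\theta$ let $\SI(Q,d)_\theta$ be the module of functions with $f(gV)=\prod_q\det(g_q)^{-\theta_q}f(V)$. We use the following facts from \cite{Ki94}, \cite{Ses77}, see also \cite[Section 1]{BH15}. The ring $\SI(Q,d)$ of invariants of $\prod_q\SL(d_q)$ is finitely generated, and $R(Q,d)\to\Spec\SI(Q,d)$ is surjective. A representation is $\theta$-semistable if and only if some semi-invariant of weight $m\theta$, $m>0$, does not vanish on it. Finally $\M^\theta(Q,d)=\Proj\bigoplus_m\SI(Q,d)_{m\theta}$, and the maps of the inverse system are induced by the inclusions between the loci $R^\theta(Q,d)$.

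We need a value of $m$ that works for all $\theta$. For acyclic quivers such a bound, depending on the Euler form, is proved in \cite{BDFHMT22}. The dimension count below is of the same kind as the ones used there and for vector bundles in \cite{PR03}.

\begin{prop}\label{prop:level}
Let $\theta$ be an integral weight and $V$ a $\theta$-semistable representation of dimension vector $d$ over an algebraically closed field. For every positive integer $N\geq\nu(d)$ there is $f\in\SI(Q,d)_{N\theta}$ with $f(V)\neq0$.
\end{prop}
\begin{proof}
Replacing $(Q,V,\theta)$ by $(Q^{\rm op},V^*,-\theta)$ if necessary, we can assume $N\geq\sum_{\theta_q>0}\lfloor d_q^2/4\rfloor$. For a representation $U$ put
\[\textstyle
U^+=\bigoplus_{\theta_q>0}U_q^{\oplus N\theta_q},\qquad U^-=\bigoplus_{\theta_q<0}U_q^{\oplus -N\theta_q}.
\]
Let $H$ be the vector space of matrices $h$ whose columns and rows are indexed by these summands, and whose entries are linear combinations of paths of length at most $\sum_qd_q$ between the corresponding vertices. Each $h$ gives a map $h(U)\colon U^+\to U^-$. On $R(Q,d)$ its determinant is a polynomial in $h$ with coefficients in $\SI(Q,d)_{N\theta}$. So it suffices to show that $h(V)$ is invertible for general $h$. This map is block triangular with respect to a filtration of $V$ with $\theta$-stable quotients. The inequality for $N$ persists for these quotients, so we can assume that $V$ is stable.

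For $0\neq u\in V^+$ let $U\subseteq V$ be the subrepresentation generated by the components of $u$. The linear map $H\to V^-$, $h\mapsto h(V)u$ has image $U^-$. We have $u\in U^+$, and $U^+$ is determined by the subspaces $U_q$ with $\theta_q>0$. So the points $[u]\in\P(V^+)$ for which $U$ has dimension vector $e$ form a set of dimension at most $\sum_{\theta_q>0}e_q(d_q-e_q)+\dim U^+-1$. The set of $h$ that annihilate one of them therefore has codimension at least
\[\textstyle
1-N\theta(e)-\sum_{\theta_q>0}e_q(d_q-e_q).
\]
For $e=d$ this equals $1$. For $e\neq d$ we have $\theta(e)\leq-1$ by stability, so it is at least $1$. Hence $h(V)$ is injective for general $h$, and $\dim V^+=\dim V^-$.
\end{proof}

\subsection{The functor of the limit for an arbitrary quiver}

\begin{thm}\label{thm:quiver}
Let $Q$ be a quiver, $d$ a dimension vector, $P\subseteq\{\theta\in\Q^{Q_0}\mid\theta(d)=0\}$ a cone and $N\geq\nu(d)$ a positive integer. Let $\Lambda$ be a subgroup of finite index in the intersection of $N\Z^{Q_0}$ with the linear span of $P$, and put $A=\bigoplus_{\theta\in\Lambda}\SI(Q,d)_\theta$. Then
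\[
\varprojlim_{\theta\in P}\M^\theta(Q,d)\;\cong\;\ST(A,P)\;=\;\Hilb(A,P).
\]
\end{thm}
\begin{proof}
The ring $A$ is the ring of invariants of a diagonalisable group acting on $\SI(Q,d)$. So it is finitely generated, and $R(Q,d)\to X=\Spec A$ is surjective. The preimage of $X^\theta$ is $R^\theta(Q,d)$. Hence the inverse system of the $\M^\theta(Q,d)$ is the one of subsection \ref{subsec:chambers}. By proposition \ref{prop:level} and surjectivity, $(A,P)$ is base point free. Now apply theorem \ref{thm:torus}.
\end{proof}

\begin{exa}\label{ex:level}
For $N=1$ both descriptions can fail. The example is built from the classical one of skew-symmetric matrices, cf.\ \cite{Ch07}. We work over $\C$. Let $Q$ have two vertices and three arrows in each direction, and let $d=(3,3)$, so that $\nu(d)=2$. Let $P$ be the whole line of weights and $A_j=\SI(Q,d)_{(j,-j)}$.

Let $V_+$ be given by a basis of the skew-symmetric $3\times3$ matrices on the arrows $1\to2$ and by zero on the others. Define $V_-$ with the roles exchanged. Under these matrices a line generates a plane and a plane generates $\C^3$, so $V_+$ is $(1,-1)$-stable. The semi-invariants of weight $(1,-1)$ of three matrices $X_i$ are spanned by the functions $\det\sum t_iX_i$ (see \cite{DW00}), and these vanish at $V_+$. With proposition \ref{prop:level} we see that $A_j$ vanishes at $V_+$ exactly for $j<0$ and $j=1$. The same holds for $A_{-j}$ at $V_-$. On $A_0$, evaluation at either point is evaluation at $0$.

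For $c\in\{0,1\}$ let $\B^c=\C[\varepsilon,u,v]/(\varepsilon^2,uv-c\varepsilon)$ with $\deg u=1$, $\deg v=-1$. Send $f\in A_j$ to $f(V_+)u^j$ if $j\geq0$ and to $f(V_-)v^{-j}$ if $j\leq0$. This is a ring homomorphism because $u^2v^2=0$, and it is finite. We get two non-isomorphic families of stable toric varieties over $\C[\varepsilon]/(\varepsilon^2)$ that define the same constant point of the limit.

For the toric Hilbert scheme let $I_j\subset A_j$, $j\neq\pm1$, consist of the functions vanishing at $V_+$ and $V_-$. Let $I_1$ be the kernel of any nonzero evaluation at a representation supported on the arrows $1\to2$, and choose $I_{-1}$ symmetrically. Such an evaluation annihilates $I_0$ and all $A_j$ with $j<0$, so $\bigoplus_jI_j$ is an ideal. These ideals form a family of positive dimension over one point of the limit.
\end{exa}

\section{Moduli spaces of hyperplane arrangements as limits}
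\label{sec:sha}

For $Q_n$ with dimension $r$ at the sink, a weight is determined by its values $\theta_1,\ldots,\theta_n$ at the sources. We normalise $\sum_i\theta_i=r$. The ring of semi-invariants is the Pl\"ucker ring of the Grassmannian $G=G(r,n)$ of $r\times n$ matrices of rank $r$ up to row operations. So $\M^\theta(Q_n,r)$ is the quotient of the $\theta$-semistable locus $G^\theta$ by $T=\G_m^n/\G_m$. The weights for which $V\in G$ is semistable form the matroid polytope of its columns. This polytope is contained in the hypersimplex
\[\textstyle
\Delta=\Delta(r,n)=\{\theta\mid0\leq\theta_i\leq1,\ \sum_i\theta_i=r\}.
\]

Let $a\in\Q^n$ with $0<a_i\leq1$ and $\sum_ia_i>r$. Let $P_a$ be the cone over $\Delta_a=\{\theta\in\Delta\mid\theta\leq a\}$. The {\it weighted Grassmannian} $G_a$ is the $\Proj$ of the part of the Pl\"ucker ring with weights in $P_a$. Fix $m>0$ such that the $m$-th Veronese subring of this part is generated in degree one and $m\Delta_a$ is a lattice polytope.

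\begin{defithm}{\rm(\cite[Theorem 1.1, Sections 3, 5, 7]{Al08}).}
The space $\overline M_a(r,n)$ is the moduli space of flat proper families $p\colon Z\to Y$ of stable toric $T$-varieties with a finite equivariant morphism $\iota\colon Z\to G_a\times Y$, such that the weight spaces of $\bigoplus_{j\geq0}p_*\iota^*\O(jm)$ are invertible for weights in $P_a$ and zero otherwise. It is projective. It carries a flat family of stable pairs of dimension $r-1$ with pairwise non-isomorphic geometric fibres, extending the family of log canonical arrangements $(\P^{r-1},\sum_ia_iH_i)$.
\end{defithm}

For $a=(1,\ldots,1)$ this is the space of \cite{HKT06}, and for $r=2$ it is the Hassett space $\overline M_{0,a}$.

\begin{thm}\label{thm:sha}
There is an isomorphism
\[
\overline M_a(r,n)\;\cong\;\varprojlim_{\theta\in\Delta_a}\M^\theta(Q_n,r).
\]
\end{thm}
\begin{proof}
Here $\nu(d)=0$. So theorem \ref{thm:quiver} applies with $N=1$, $P=P_a$ and $\Lambda=\{\theta\in\Z^n\mid\sum_i\theta_i\in mr\Z\}$, and identifies the limit with $\ST(A,P_a)$. We have $G_a=\Proj A_{P_a}$. Taking section rings, and $\Proj$ in the other direction, is the usual correspondence between families of polarised stable toric varieties and their affine cones (\cite{Al02}, \cite{AB06}). It identifies the families $(Z,\iota)$ with those of definition \ref{def:ST}.(a).
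\end{proof}

In particular, for every $r$ a geometric point of the limit over $\Delta$ is a reduced $T$-invariant subscheme $Z\subseteq G$. By remark \ref{rem:points} its orbits correspond to the faces of a subdivision of $\Delta$ into matroid polytopes.

\section{Irreducibility of the limit for the quiver $Q_n$}
\label{sec:irred}

In this section we work over an algebraically closed field $k$. Let $2\leq r\leq n-2$ and $L(r,n)=\varprojlim_{\theta\in\Delta}\M^\theta(Q_n,r)$. Configurations in general position are stable for all weights in the interior of $\Delta$. Their moduli space is therefore an open subscheme $U\subset L(r,n)$. It is smooth and irreducible of dimension $(r-1)(n-r-1)$, and it consists of the points whose subdivision is trivial.

\subsection{Additional components}

A triangulation is {\it regular} if there is a height function on the vertices which, for each maximal simplex, can be changed by an affine function so as to vanish on that simplex and be positive on all other vertices. By results of De Loera and Sturmfels, $\Delta^{r-1}\times\Delta^{n-r-1}$ has a non-regular triangulation whenever $(r-2)(n-r-2)\geq4$, see \cite[Section 6.2]{DRS10}. Non-regular subdivisions as a source of additional components appear in \cite{Al02}. For the passage from products of simplices to hypersimplices compare \cite{Ka93}, \cite{HJS14}.

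\begin{prop}\label{prop:reducible}
If $(r-2)(n-r-2)\geq4$, then $U$ is not dense in $L(r,n)$.
\end{prop}
\begin{proof}
Let $e=e_1+\ldots+e_r$. The vectors $e_j-e_i$ with $i\leq r<j$ are the vertices of a copy of $\Delta^{r-1}\times\Delta^{n-r-1}$, and they span a cone containing $\Delta-e$. Fix a non-regular triangulation. Its simplices are forests $\Gamma$ in the complete bipartite graph with edges $(i,j)$. Let $V_\Gamma=(1_r\,|\,b)$, where $b_{ij}=1$ for $(i,j)\in\Gamma$ and $b_{ij}=0$ otherwise.

Suppose that $\theta=e+\sum_{(i,j)\in\Gamma}c_{ij}(e_j-e_i)$ lies in $\Delta$, with $c_{ij}\geq0$. Then all row and column sums of $(c_{ij})$ are at most $1$, so $(c_{ij})$ is a convex combination of matchings in $\Gamma$. A matching in a forest is determined by the vertices it covers, so it gives a minor $\pm1$ of $V_\Gamma$. Thus $V_\Gamma$ is $\theta$-semistable. This applies also to the smallest simplex $\Gamma'\subseteq\Gamma$ whose cone contains $\theta-e$. The torus scales the entries indexed by a forest independently, so $V_{\Gamma'}\in\overline{TV_\Gamma}$. The image of $V_\Gamma$ in $\M^\theta$ therefore depends only on $\theta$. Choosing the chambers fine enough, we obtain a point of $\Lim(A,P)$, and by theorem \ref{thm:torus} a point $z\in L(r,n)$.

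If $z$ were in the closure of $U$, it would be the limit of a configuration $(1_r\,|\,b)$ in general position over $k((t))$. By lemma \ref{le:torsor}.(a), for each maximal $\Gamma$ some translate $(t_i^{-1}t_jb_{ij})$ has entries in $k[[t]]$ and reduces to $V_\Gamma$. The valuations of the $b_{ij}$ would then be a height function making the triangulation regular.
\end{proof}

\subsection{Matroid subdivisions in rank three}
\label{subsec:rank3}

Let $r=3$. Fix a point $z\in L(3,n)(k)$, with its subscheme $Z\subset G$ and its subdivision. A face is {\it inner} if it meets the interior of $\Delta$. The matroid of an inner face has no loops, and the codimension of the face is the number of connected components of the matroid minus one. So it is $0$, $1$ or $2$. We speak of {\it cells}, {\it walls} and {\it corners}, and denote their numbers by $f_0,f_1,f_2$. The order complex of the inner faces is a deformation retract of the interior of $\Delta$, and $f_0-f_1+f_2=1$.

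A {\it point} of a cell is a flat of rank one of its matroid. It is {\it simple} if it has one element. A {\it line} is a flat of rank two containing at least three points. Since the matroid is connected, there are at least four points, and at least two outside any line. The {\it projection from a point} $J$ is the contraction by $J$. We call $J$ a {\it wall point} if $|J|\geq2$ and the projection from $J$ has at least three points.

The walls of a cell correspond to the flats with at least two elements whose restriction and contraction are both connected \cite{FS05}. These are its lines and its wall points. Thus every wall $W$ lies in a hyperplane $\theta(J)=1$, where $J=J_W$ is a wall point of one adjacent cell and $J^\complement$ is a line of the other. We call these cells the {\it point side} and the {\it line side} of $W$. Both of their orbits degenerate to the orbit of $W$. Therefore:
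\begin{equation}\label{eq:wall}
\begin{minipage}{0.85\textwidth}
The projection from $J$ on the point side and the line $J^\complement$ on the line side have the same points, say $m_W$ of them, and they define the same element of $M_{0,m_W}$.
\end{minipage}
\end{equation}

For an inner face $F$ and $\theta$ in its relative interior let $Z_F=Z\cap G^\theta$. This is an affine scheme, and it is the smallest invariant open neighbourhood of the orbit of $F$. Since $F$ is inner, remark \ref{rem:points} shows that every character of $T$ occurs in $\O(Z_F)$ exactly once. Let $Z^\circ=\bigcup_FZ_F$.

\begin{lemma}\label{le:cohomology}
Let $\mathcal T$ be the tangent bundle of $G$ and $h^j=\dim H^j(Z^\circ,\mathcal T|_{Z^\circ})^T$. Then $h^0-h^1=3(n-3)$.
\end{lemma}
\begin{proof}
Let $\F$ be an equivariant vector bundle on $Z^\circ$ and $\F(F)=\Gamma(Z_F,\F)^T$. The ring $\O(Z_F)$ has a unique maximal homogeneous ideal. So $\Gamma(Z_F,\F)$ has a homogeneous basis, and $\dim\F(F)$ is the rank of $\F$. The invariant cohomology of $\F$ is computed by the complex with terms
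\[\textstyle
\bigoplus_{F_0\subsetneq\ldots\subsetneq F_j}\F(F_j),\qquad j=0,1,2,
\]
indexed by chains of inner faces. Its Euler characteristic is the rank of $\F$, and $H^2$ is right exact in $\F$. It remains to show $h^2=0$. Let $k^n\otimes\O_G\to\mathcal E$ be the tautological quotient of rank $3$. Then $\mathcal T$ is a quotient of $\bigoplus_i\mathcal Hom(ke_i\otimes\O_G,\mathcal E)$. So we fix $i$ and prove $H^2(Z^\circ,\F)^T=0$ for the $i$-th summand $\F$.

Orient each wall towards the side on which the corresponding flat, $J$ or $J^\complement$, contains $i$. This orientation has two properties.

First, if $W$ leaves the cell $\sigma$, then $\F(W)\to\F(\sigma)$ is bijective. Indeed, $Z_W$ is induced from the $\G_m$-curve $\{uv=0\}$, mapped to $G$ by a block matrix $\left(\begin{smallmatrix}\alpha&u\beta\\ v\gamma&\delta\end{smallmatrix}\right)$. The column blocks are $J$ and $J^\complement$, and the row blocks have sizes $1$ and $2$. The branch $v=0$ is the point side. The invariant sections of $\F$ are the columns of the same shape as the $i$-th column. They restrict bijectively to the point side if $i\notin J$, and to the line side if $i\in J$.

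Second, there is no oriented cycle. Let $I_\sigma$ be the point of $\sigma$ containing $i$. On crossing a wall with $i\in J$, the set $I_\sigma$ grows strictly, to $J$. On crossing a wall with $i\notin J$, it is replaced by the point containing it in the projection from $J$. It then stays the same only if $I_\sigma\cup J$ is a flat of $\sigma$. Along a cycle $I_\sigma$ would be constant, so every wall would be of this last kind. Consider consecutive walls with sets $J,J'$. In the cell between them $J^\complement$ is a line through $I_\sigma$, while $I_\sigma\cup J'$ is a flat with only two points. So the point $J'$ is not on that line, and $J'\subsetneq J$. This cannot hold all along a cycle.

Now let $\xi$ be a linear form on $H^2(Z^\circ,\F)^T$. It is a collection of elements $\xi_{\Phi W\sigma}\in\F(\sigma)^*$, indexed by the chains consisting of a corner, a wall and a cell, subject to three conditions. The sum over $W$ vanishes for fixed $(\Phi,\sigma)$. The sum over $\Phi$ vanishes for fixed $(W,\sigma)$. The sum over $\sigma$ of the pullbacks to $\F(W)$ vanishes for fixed $(\Phi,W)$.

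Suppose $\xi\neq0$. Choose a cell $\sigma$ at which $\xi$ is nonzero, while $\xi$ vanishes at all successors of $\sigma$. By the third condition $\xi_{\Phi W\sigma}=0$ for the walls $W$ leaving $\sigma$. By the first two conditions there is then a cyclic sequence of at least three distinct walls entering $\sigma$, in which consecutive ones meet in a corner. Their flats are $I_\sigma$ or lines through $I_\sigma$, so two consecutive ones are lines $\ell,\ell'$. On their common corner $\theta(I_\sigma)+\theta(\ell\cup\ell')=4$, which forces $\theta(\ell\cup\ell')=3$. As the corner is inner, $\ell\cup\ell'=\{1,\ldots,n\}$. But then $I_\sigma$ is not a wall point and lies on no third line, a contradiction.
\end{proof}

\subsection{Local equations of the limit in rank three}

\begin{prop}\label{prop:local}
For all $n$, every irreducible component of $L(3,n)$ has dimension at least $2n-8$. At a point where the local dimension is $2n-8$, the scheme $L(3,n)$ is Cohen-Macaulay.
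\end{prop}
\begin{proof}
We keep the notation of subsection \ref{subsec:rank3} and put $t=\dim T=n-1$. All deformations are flat, $T$-equivariant, and taken over local Artin $k$-algebras $R$.

{\it Step 1.} The ring $\widehat\O_{L(3,n),z}$ represents the deformations of the immersion $Z^\circ\to G$. Indeed, by theorem \ref{thm:quiver} it represents the deformations of $Z\subset G$, and we can restrict these to $Z^\circ$. Conversely, let $Z^\circ_R\to G_R$ be a deformation. The induced deformation of each $Z_F$ has ring of invariants $R$. This gives compatible $R$-points of the $\M^\theta$ for $\theta$ in the interior of $\Delta$, and so an $R$-point of $\Lim(A,P)$. By theorem \ref{thm:torus} we get a deformation of $Z$. It agrees with $Z^\circ_R$ along the open orbits, where both are fibres of the torsors $G^\theta\to\M^\theta$ for generic $\theta$. Both schemes are flat with reduced special fibre, so they have no embedded points and agree along all of $Z^\circ$. For the same reason the extension is unique.

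{\it Step 2.} For an invariant open subset $Z'\subseteq Z^\circ$ let $\D(Z')$ be the groupoid of its abstract deformations. We describe $\D(Z_F)$ as the quotient of a formal scheme by a formal torus. The dimension of such a quotient is the difference of the two dimensions.

The characters of $T$ parallel to $F$ form a direct summand of the character lattice, and the generators of $\O(Z_F)$ in these degrees are units. They split off a ring of Laurent polynomials from every deformation. For a cell nothing else remains. So $\D(Z_F)$ is the quotient of a point by a formal torus of dimension $t$. For a wall the remaining factor is $R[u,v]/(uv-s)$. So $\D(Z_F)$ is the quotient of $\Spf k[[s]]$ by the formal torus of dimension $t+1$ that rescales the generators.

For a corner let $J_1,J_2,J_3$ be the components of its matroid. The map $\chi\mapsto(\chi(J_1),\chi(J_2),\chi(J_3))$ identifies the remaining degrees with the root lattice $A_2$. The walls through the corner lie in the hyperplanes $\theta(J_i)=1$, so they give rays through roots. Choose generators $y_{ij}$ in the six root degrees. By remark \ref{rem:points} and Nakayama's lemma, each graded piece is then freely generated by a monomial in two neighbouring roots. For $\{i,j,l\}=\{1,2,3\}$ we have relations
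\begin{equation}\label{eq:corner}
y_{ij}y_{jl}=c_{ijl}\,y_{il},\qquad y_{ij}y_{ji}=b_{ij}.
\end{equation}
Expanding $y_{ji}y_{ij}y_{jl}$ and $y_{li}y_{ij}y_{ji}$ in two ways gives $b_{ij}=c_{ijl}c_{jil}=c_{lij}c_{lji}$. So the $c_{ijl}$ define a point of the scheme $D$ given by the $2\times2$ minors of
\[
\begin{pmatrix}c_{123}&c_{231}&c_{312}\\ c_{321}&c_{132}&c_{213}\end{pmatrix}.
\]
This is the cone over $\P^1\times\P^2$, which is integral and Cohen-Macaulay of dimension $4$.

Conversely, consider the algebra over $D$ defined by (\ref{eq:corner}). Each graded piece is generated by one monomial in two neighbouring roots. It is nonzero at the point where all $c_{ijl}=1$. The orbit of this point under the torus $\G_m^6$ rescaling the $y_{ij}$ has dimension $4$, so it is dense. A cyclic module with dense support over a domain is free, so all graded pieces are free of rank one. Hence $\D(Z_F)$ is the quotient of the completion of $D$ at a point by a formal torus of dimension $6+(t-2)$.

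In all three cases $\D(Z_F)$ has dimension $-t$.

{\it Step 3.} Suppose that $Z'$ contains the orbits of $p$ cells, of $q$ walls and of no corner. By gluing, $\D(Z')$ is the fibre product of $\prod_W\D(Z_W)$ and $\prod_\sigma\D(Z_\sigma)$ over $\prod_{W\subset\sigma}\D(Z_\sigma)$. The last groupoid is a quotient of a point. So $\D(Z')$ is the quotient of a smooth formal scheme by a formal torus, and it has dimension $-t(p-q)$.

Let $Z^1$ be the union of the orbits of all cells and walls. Then $\D(Z^1)$ is smooth of dimension $-t(f_0-f_1)$. For a corner $\Phi$ the cells and walls around it form a cycle, so $\D(Z_\Phi\cap Z^1)$ is smooth of dimension $0$. Distinct $Z_\Phi$ meet only inside $Z^1$, and therefore
\[\textstyle
\D(Z^\circ)\;=\;\D(Z^1)\times_{\prod_\Phi\D(Z_\Phi\cap Z^1)}\prod_\Phi\D(Z_\Phi).
\]
Write the base of this fibre product as $[S/H]$ with $S$ smooth. Let $S_1,S_2$ be the formal schemes covering the two factors, and lift their maps to $S$. The fibre product is covered by the subscheme $\{h\cdot s_1=s_2\}$ of $S_1\times S_2\times H$, which is defined by $\dim S$ equations. We obtain a complete local Cohen-Macaulay ring $R_0$, a quotient $R_1$ of $R_0$ by $c$ equations, and a smooth morphism $\Spf R_1\to\D(Z^\circ)$ of some relative dimension $g$, with
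\[
\dim R_0-c-g=-t(f_0-f_1+f_2)=-t.
\]

{\it Step 4.} Consider the functor of equivariant morphisms to $G$ from the deformation over $R_1$ that extend the inclusion of $Z^\circ$. By step 1 it is represented by a power series ring in $g$ variables over $\widehat\O_{L(3,n),z}$. Each $Z_F$ lies in a standard chart of $G$, which is an affine space with linear $T$-action. So equivariant morphisms always lift over $Z_F$ along small extensions. The tangent and obstruction spaces of the functor relative to $R_1$ are therefore $H^0(Z^\circ,\mathcal T)^T$ and $H^1(Z^\circ,\mathcal T)^T$. By the standard argument (cf.\ \cite[I.2]{Ko96}), its ring is a quotient of a power series ring in $h^0$ variables over $R_1$ by $h^1$ equations.

This ring is thus a quotient of a Cohen-Macaulay ring of dimension $\dim R_0+h^0$ by $c+h^1$ equations. By lemma \ref{le:cohomology} the difference of these two numbers is $g-t+3(n-3)=g+2n-8$. Every component has at least this dimension. If the dimension equals this number, the equations form a regular sequence and the quotient is Cohen-Macaulay.
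\end{proof}

\subsection{The boundary for at most eight points}

\begin{prop}\label{prop:boundary}
For $6\leq n\leq8$ the complement of $U$ in $L(3,n)$ has dimension at most $2n-9$.
\end{prop}
\begin{proof}
Fix a nontrivial subdivision that occurs, and let $S$ be the locally closed set of points with this subdivision. For a cell $\sigma$ let $R_\sigma$ be the space of realisations of its matroid in $\P^2$ up to $\PGL(3)$. Then $S$ injects into the subset of $\prod_\sigma R_\sigma$ defined by the conditions (\ref{eq:wall}).

{\it Step 1: the expected dimension.} Let $m_\sigma$ be the number of points of $\sigma$ and $m_\ell$ the number of points on a line $\ell$. Put
\[\textstyle
e_\sigma=2m_\sigma-8-\sum_{\ell}(m_\ell-2),
\]
where $\ell$ runs over the lines of $\sigma$. For any matroid subdivision, the Tutte polynomial of the subdivided matroid is the sum of those of the inner faces $F$ with signs $(-1)^{{\rm codim}\,F}$, see \cite{AFR10}. The number of points of a loopless matroid is, up to sign, a coefficient of its characteristic polynomial. Hence $\sum_\sigma m_\sigma-\sum_W(m_W+1)+3f_2=n$. The lines of all the cells correspond bijectively to the walls. Using $f_0-f_1+f_2=1$ we get
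\begin{equation}\label{eq:expected}
\textstyle\sum_\sigma e_\sigma-\sum_W(m_W-3)=2n-6+f_1-2f_0 .
\end{equation}

{\it Step 2: distributing the walls.} Call a wall $W$ {\it large} if $|J_W|\geq3$ and {\it small} if $|J_W|=2$. We say that a large wall is {\it owned} by its point side and a small wall by its line side. So a cell owns the walls of its wall points with at least three elements, and the walls of its {\it long} lines, meaning the lines with $n-2$ elements.

The complement of a long line $\ell$ consists of two simple points $c,d$. We will use the following repeatedly.
\begin{equation}\label{eq:long}
\begin{minipage}{0.85\textwidth}
There is at most one other line. It consists of $c$, $d$ and a point of $\ell$, and this point is not a wall point. Every wall point $J$ lies on $\ell$, and the projection from $J$ has the three points $c$, $d$, $\ell\setminus J$.
\end{minipage}
\end{equation}
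Since $n\leq8$, a cell that owns at least two walls is of one of the following types.
\begin{itemize}
\item[(A)] It has four points, with $3,3,1,1$ elements, and no line.
\item[(B)] It has exactly one long line and exactly one wall point with at least three elements.
\item[(C)] It has five points, lying on two long lines. Their common point has $n-4$ elements, the others are simple, and there is no wall point.
\end{itemize}
In each case it owns exactly two walls. Let $o_j$ be the number of cells owning exactly $j$ walls. Then $f_1-2f_0=-2o_0-o_1$.

{\it Step 3: ordering the cells.} Let $W,W'$ be walls with $m_W,m_{W'}\geq4$, and suppose that the side $\sigma$ of $W$ which does not own $W$ owns $W'$. By (\ref{eq:long}) the cell $\sigma$ has no long line, so $W'$ is large. If $W$ is large too, then $J_W^\complement$ is a line of $\sigma$ with at least four points and at most five elements. It cannot contain $J_{W'}$, so $J_{W'}\subsetneq J_W$. There is thus no cycle of such walls. We can therefore order the cells so that, for every wall with $m_W\geq4$, the owner comes after the other side. Walls with $m_W=3$ impose no condition. It follows that $\dim S\leq\sum_\sigma\rho_\sigma$, where $\rho_\sigma$ is the maximal dimension of a fibre of
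\[\textstyle
R_\sigma\;\to\;\prod_{W\text{ owned by }\sigma}M_{0,m_W}.
\]

{\it Step 4: cells that own a wall.} For these we claim $\rho_\sigma\leq e_\sigma-\sum_{W\text{ owned by }\sigma}(m_W-3)$.

Suppose that $\sigma$ has a long line $\ell$, with complement $c,d$. Any other wall of $\sigma$ has $m_W=3$ by (\ref{eq:long}). A realisation is determined by the points of $\ell$ together with the point where the projective line through $c,d$ meets $\ell$. So the fibres over $M_{0,m_\ell}$ have dimension $0$ if $\sigma$ has a second line, and $1$ otherwise. In both cases this equals $e_\sigma-(m_\ell-3)$.

Suppose that $\sigma$ has no long line. Then it owns a large wall $W$ with wall point $J$, and it has at most five other points. A second owned wall occurs only in type (A), where both walls have $m_W=3$. Put $J$ at $(0:0:1)$ and fix the first two coordinates of the other points. This fixes the projection from $J$. The $m_\sigma-1$ last coordinates are taken modulo a free action of a group of dimension $3$. Each line $\ell$ not containing $J$ imposes $m_\ell-2$ linear conditions on them. Among five points there is at most one line, or there are two lines with three points each and one common point. So the conditions are independent, and
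\[\textstyle
\rho_\sigma\leq m_\sigma-4-\sum_{\ell\not\supset J}(m_\ell-2).
\]
The right hand side equals $e_\sigma-(m_W-3)$, because $m_W=m_\sigma-1-\sum_{\ell\supset J}(m_\ell-2)$.

Let $x$ be the sum of $\dim R_\sigma-e_\sigma$ over the cells that own no wall. By (\ref{eq:expected}) and steps 2--4 we have $\dim S\leq2n-6-2o_0-o_1+x$. It remains to prove
\begin{equation}\label{eq:goal}
2o_0+o_1-x\geq3 .
\end{equation}

{\it Step 5: the excess.} Order the points of a cell $\sigma$. Let $l_j$ be the number of lines through the $j$-th point that contain at least two earlier points. Then $\sum_jl_j=\sum_\ell(m_\ell-2)$. Given the earlier points, the $j$-th point has at most $\max(2-l_j,0)$ parameters. Hence
\[\textstyle
\dim R_\sigma-e_\sigma\leq\sum_j\max(l_j-2,0)\leq2,
\]
where the second inequality follows from $2l_j\leq j-1\leq7$. By successively removing points that lie on at most two lines, we can make the sum zero unless $\sigma$ has a nonempty subconfiguration in which every point lies on at least three lines. Such a subconfiguration has at least seven points.

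In that exceptional case $\sigma$ has at least four lines with exactly three elements. Indeed, if $m_\sigma=7$, there are seven lines with three points each, three of them through each point, and at most one point is not simple. If $m_\sigma=8$, all points are simple and there are at least $21$ incidences of points and lines. At most two lines have four or more points, and they account for at most $9$ incidences. The neighbour across a line with three elements has four points, three of them simple, and it owns exactly one wall. So $o_1\geq4$ in the exceptional case.

{\it Step 6: $n=6$.} Here $x\leq0$, and the types (A) and (B) do not occur. A cell of type (C) owns both of its walls, and its two neighbours are not of type (C). So at least two cells are not of type (C). If there are three or more, (\ref{eq:goal}) holds. If there are exactly two, a wall owned by one of them is shared with the other. Two cells share at most one wall, so one of the two owns none, and (\ref{eq:goal}) holds again.

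{\it Step 7: $n=7,8$.} The barycentre of $\Delta$ satisfies $\theta(J)<1$ for $|J|=2$ and $\theta(J)>1$ for $|J|\geq3$. So a cell owns no wall exactly if it contains the barycentre, which then lies in its interior. Hence there is a unique such cell $\sigma_0$, and its points have at most two elements. If $x>0$, step 5 gives $x\leq2$ and $o_1\geq4$. So it suffices to show $o_1\geq1$. Assume to the contrary that every cell other than $\sigma_0$ is of type (A), (B) or (C).

Consider a cell of type (A), with points $J,J'$ of three elements. Its neighbour across $J$ has the line $J^\complement$, which is not long and consists of $J'$ and two simple points. So this neighbour can only be of type (B). By (\ref{eq:long}), $J'$ is not a wall point of it, and its other points have at most two elements. This is a contradiction, so type (A) does not occur.

Consider a cell of type (B), with long line $\ell$, remaining points $c,d$ and owned wall point $J$. Choose it with $|J|$ minimal. Its neighbour across $J$ has the line $J^\complement$, which is not long and has the points $\ell\setminus J$, $c$, $d$. So it is $\sigma_0$ or of type (B). In the second case, (\ref{eq:long}) shows that its owned wall point is not on this line. That point is then properly contained in $J$, contrary to minimality.

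The neighbour across $\ell$ has the wall point $\{c,d\}$, so it too is $\sigma_0$ or of type (B). In the second case let $\ell'$ be its long line. By (\ref{eq:long}) the projection from $\{c,d\}$ consists of two simple points and $\ell'\setminus\{c,d\}$. By (\ref{eq:wall}) the last of these is $J$. Since $\ell'$ has at least three points, the owned wall point on $\ell'$ is properly contained in $J$, again contrary to minimality. So both neighbours are $\sigma_0$, which is impossible. Hence type (B) does not occur.

Finally, both neighbours of a cell of type (C) have a wall point, so both would be $\sigma_0$. Thus $\sigma_0$ is the only cell, contrary to the assumption that the subdivision is nontrivial.
\end{proof}

\subsection{The limit and the Chow quotient}

\begin{thm}\label{thm:irred}
Let $2\leq r\leq n-2$ and let $k$ be an algebraically closed field. The following are equivalent:\\
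{\rm(i)} $(r-2)(n-r-2)<4$;\\
{\rm(ii)} $L(r,n)$ is irreducible;\\
{\rm(iii)} $L(r,n)$ is integral and Cohen-Macaulay.\\
For $k=\C$ they are also equivalent to:\\
{\rm(iv)} the natural morphism from the Chow quotient $(\P^{r-1})^n/\!\!/\PGL(r)$ to $L(r,n)$ is an isomorphism.
\end{thm}
\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by proposition \ref{prop:reducible}.

Assume (i). The duality $G(r,n)\cong G(n-r,n)$ gives $L(r,n)\cong L(n-r,n)$, so we can assume $r\leq n-r$. If $r=2$, then $L(r,n)=\overline M_{0,n}$ by \cite{BH15}. Otherwise $r=3$ and $6\leq n\leq8$. By propositions \ref{prop:local} and \ref{prop:boundary} every component of $L(3,n)$ meets $U$. So $L(3,n)$ is irreducible of dimension $2n-8$, and it is Cohen-Macaulay by proposition \ref{prop:local}. It is reduced along $U$, hence reduced. This proves (iii).

Over $\C$ the Chow quotient is integral, and its morphism to $L(r,n)$ is a closed embedding whose image contains $U$ \cite[Theorem 1.13]{HHH26}. So (iii) implies (iv), and (iv) implies (ii).
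\end{proof}

\begin{rem}
Apart from $r=2$ and $r=n-2$, the irreducible cases are $(r,n)=(3,6)$, $(3,7)$, $(4,7)$, $(3,8)$ and $(5,8)$. By theorem \ref{thm:sha}, in these cases every stable pair parametrised by the space of Hacking, Keel and Tevelev is a limit of arrangements in general position. We do not decide for which smaller weights $a$ the space $\overline M_a(r,n)$ is irreducible.
\end{rem}

\begin{thebibliography}{BDFHMT22}
\addcontentsline{toc}{section}{References}
\small

\bibitem[AB06]{AB06} {\sc V.\ Alexeev, M.\ Brion}, {\it Stable spherical varieties and their moduli}, Int.\ Math.\ Res.\ Pap.\ (2006), arXiv:math/0505673.

\bibitem[AFR10]{AFR10} {\sc F.\ Ardila, A.\ Fink, F.\ Rinc\'on}, {\it Valuations for matroid polytope subdivisions}, Canad.\ J.\ Math.\ 62 (2010), 1228--1245.

\bibitem[Al02]{Al02} {\sc V.\ Alexeev}, {\it Complete moduli in the presence of semiabelian group action}, Ann.\ of Math.\ 155 (2002), 611--708.

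\bibitem[Al08]{Al08} {\sc V.\ Alexeev}, {\it Weighted grassmannians and stable hyperplane arrangements}, arXiv:0806.0881.

\bibitem[BDFHMT22]{BDFHMT22} {\sc P.\ Belmans, C.\ Damiolini, H.\ Franzen, V.\ Hoskins, S.\ Makarova, T.\ Tajakka}, {\it Projectivity and effective global generation of determinantal line bundles on quiver moduli}, arXiv:2210.00033.

\bibitem[BH15]{BH15} {\sc M.\ Blume, L.\ Hille}, {\it Quivers and moduli spaces of pointed curves of genus zero}, arXiv:1512.07785.

\bibitem[BHK15]{BHK15} {\sc H.\ B\"aker, J.\ Hausen, S.\ Keicher}, {\it On Chow quotients of torus actions}, Michigan Math.\ J.\ 64 (2015), 451--473.

\bibitem[Ch07]{Ch07} {\sc C.\ Chindris}, {\it Orbit semigroups and the representation type of quivers}, arXiv:0708.3413.

\bibitem[CL23]{CL23} {\sc D.\ Corey, D.\ Luber}, {\it The Grassmannian of $3$-planes in $\C^8$ is sch\"on}, Algebr.\ Comb.\ 6 (2023).

\bibitem[CP12]{CP12} {\sc O.\ Chuvashova, N.\ Pechenkin}, {\it Quotients of an affine variety by an action of a torus}, arXiv:1202.5760.

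\bibitem[Do94]{Do94} {\sc S.\ Donkin}, {\it Polynomial invariants of representations of quivers}, Comment.\ Math.\ Helv.\ 69 (1994), 137--141.

\bibitem[DRS10]{DRS10} {\sc J.\ De Loera, J.\ Rambau, F.\ Santos}, {\it Triangulations}, Springer, 2010.

\bibitem[DW00]{DW00} {\sc H.\ Derksen, J.\ Weyman}, {\it Semi-invariants of quivers and saturation for Littlewood-Richardson coefficients}, J.\ Amer.\ Math.\ Soc.\ 13 (2000), 467--479.

\bibitem[FNWZ26]{FNWZ26} {\sc H.\ Fang, B.\ Nguyen, X.\ Wu, Z.\ Zhang}, {\it Moduli of Persson surfaces: The compactification via KSBA stable pairs and a generic global Torelli type theorem}, arXiv:2605.17223.

\bibitem[FS05]{FS05} {\sc E.\ Feichtner, B.\ Sturmfels}, {\it Matroid polytopes, nested sets and Bergman fans}, Port.\ Math.\ 62 (2005), 437--468.

\bibitem[HHH26]{HHH26} {\sc M.\ Hasani, S.\ M.\ H.\ Hedayatzadeh, L.\ Hille}, {\it Inverse limit and Chow quotient of point configurations in projective spaces are not isomorphic}, arXiv:2612.42368.

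\bibitem[HJS14]{HJS14} {\sc S.\ Herrmann, M.\ Joswig, D.\ Speyer}, {\it Dressians, tropical Grassmannians, and their rays}, Forum Math.\ 26 (2014), 1853--1881.

\bibitem[HKT06]{HKT06} {\sc P.\ Hacking, S.\ Keel, J.\ Tevelev}, {\it Compactification of the moduli space of hyperplane arrangements}, J.\ Algebraic Geom.\ 15 (2006), 657--680.

\bibitem[HS04]{HS04} {\sc M.\ Haiman, B.\ Sturmfels}, {\it Multigraded Hilbert schemes}, J.\ Algebraic Geom.\ 13 (2004), 725--769.

\bibitem[Hu05]{Hu05} {\sc Y.\ Hu}, {\it Topological aspects of Chow quotients}, J.\ Differential Geom.\ 69 (2005), 399--440.

\bibitem[Ka93]{Ka93} {\sc M.\ Kapranov}, {\it Chow quotients of Grassmannians I}, Adv.\ Soviet Math.\ 16 (1993), 29--110.

\bibitem[Ki94]{Ki94} {\sc A.\ King}, {\it Moduli of representations of finite-dimensional algebras}, Quart.\ J.\ Math.\ Oxford 45 (1994), 515--530.

\bibitem[Ko96]{Ko96} {\sc J.\ Koll\'ar}, {\it Rational Curves on Algebraic Varieties}, Springer, 1996.

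\bibitem[KSZ91]{KSZ91} {\sc M.\ Kapranov, B.\ Sturmfels, A.\ Zelevinsky}, {\it Quotients of toric varieties}, Math.\ Ann.\ 290 (1991), 643--655.

\bibitem[PR03]{PR03} {\sc M.\ Popa, M.\ Roth}, {\it Stable maps and Quot schemes}, Invent.\ Math.\ 152 (2003), 625--663.

\bibitem[Ses77]{Ses77} {\sc C.\ Seshadri}, {\it Geometric reductivity over arbitrary base}, Adv.\ Math.\ 26 (1977), 225--274.

\end{thebibliography}
\end{document}
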